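\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\GalQ}{\operatorname{Gal}(\Qbar/\Q)}
\DeclareMathOperator{\ord}{ord}

\title{On the equation $a^p+2^\alpha b^p+c^p=0$ and a descent at $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and let $1\le\alpha<p$. Ribet proved that a
solution of $a^p+2^\alpha b^p+c^p=0$ in non-zero relatively prime
integers has $\alpha=1$ and $abc$ odd, and that $a=c=-b$ if
$p\equiv1$ mod~$4$. We give a simpler proof. It keeps modularity and
level lowering, but does without Mazur's theorems on the Eisenstein
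quotient and on rational torsion, the theorems of Momose and Kamienny,
and D\'enes's treatment of small exponents. In their place we use one
short $3$-descent on a factor of $J_0(4p)$, valid for every $p\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime. The proof of Fermat's Last Theorem attaches an
elliptic curve $E$ to a solution and then appeals to three substantial
results: $E$ is modular, the representation $E[p]$ is irreducible, and
the level of $E[p]$ can be lowered. Ribet \cite{Ri2} carried this
argument over to
\begin{equation}
a^p+2^\alpha b^p+c^p=0,\qquad 1\le\alpha<p. \tag{$\star$}
\end{equation}
Here a fourth ingredient is needed, because $(\star)$ does have
solutions, namely those with $\alpha=1$ and $a=c=-b$. D\'enes \cite{De}
had conjectured that there are no others with $\alpha=1$, and had proved
this for $p<31$. The results of \cite{Ri2} are as follows.

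\begin{theorem}\label{A}
If $(a,b,c)$ is a solution of $(\star)$ in non-zero relatively prime
integers, then $\alpha=1$ and $abc$ is odd. In particular, $(\star)$ has
no solution in non-zero integers when $2\le\alpha<p$.
\end{theorem}

\begin{theorem}\label{B}
Suppose that $p\equiv1$ mod~$4$. If $x$, $y$, $z$ are non-zero integers
and $x^p$, $y^p$, $z^p$ are in arithmetic progression, then $x=y=z$.
\end{theorem}

\noindent
The case $p=3$ of Theorem~\ref{A} is due to Euler and Legendre
\cite[pp.~572--573]{Dic}. As in \cite{Ri2}, we assume from now on that
$p\ge5$.

Besides modularity and level lowering, Ribet's proof uses four results.
For irreducibility, it uses Mazur's classification of rational torsion
\cite{Ma1} when $E$ is semistable, and an argument of Diamond and Kramer
\cite{DK} on ramification at~$2$ when it is not. For Theorem~\ref{B}, it
uses Momose's theorem \cite{Mo} on normalizers of split Cartan subgroups
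(or a substitute drawn from work of Mazur and Kamienny) when $p\ge17$,
and D\'enes's cyclotomic method when $p=5$ or~$13$. The theorems of Mazur
and Momose rest in turn on the theory of the Eisenstein quotient
of~$J_0(p)$. Later work has added to these results: Darmon and Merel
\cite{DM} settled D\'enes's conjecture for $p\equiv3$ mod~$4$ by means of
the theorem of Kolyvagin and Logachev, and Bilu, Parent and Rebolledo
\cite{BPR} greatly strengthened Momose's theorem.

We replace all four results by one statement, Proposition~\ref{lines},
which is proved here in full. It says that $\GalQ$ preserves neither a
line nor a pair of lines in~$E[p]$. The gain comes from working at
level~$4p$, as we may because the points of order~$2$ on $E$ are
rational. At level~$p$ the Jacobian can be zero ($p=5,7,13$), and the
only Eisenstein prime can be~$2$ (as for $p=17$). At level~$4p$ the
prime~$3$ is always available. An eta quotient supplies a rational point
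of order~$3$ fixed by an Atkin--Lehner involution, and this sign removes
one of the two bad primes from the descent. What is left of the descent
is used up by the torsion point, so the rank is~$0$. One newform is
enough, and nothing about the structure of the Hecke algebra or about
$L$-values is needed.

The methods have well-known sources. Studying points near a cusp by means
of a quotient of rank~$0$ is Mazur's idea \cite{Ma2}; Momose \cite{Mo}
and Kamienny \cite{Ka} applied it to pairs of conjugate points. We phrase
it with logarithms, in the manner of Chabauty and Coleman \cite{Co}. The
use of complex multiplication in \S3 is that of Darmon \cite{Da} and
Ribet, and auxiliary level structure at~$2$ also appears in \cite{Da,DM}.
Descent by an ideal of endomorphisms, starting from a cuspidal torsion
point, goes back to Mazur and Tate \cite{MT}, Berkovich \cite{Be} and
Mazur \cite{Ma1}. Far more is known about such points than we need; see
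Yoo \cite{Yo}. (Yap \cite{Ya} has recently constructed quotients of
$J_0(p)$ of rank~$0$ in another way.) Our contribution is the choice of
level, prime and sign which makes these methods short and free of
exceptional exponents.

\section{Frey curves}

Let $(a,b,c)$ be a solution of $(\star)$ in non-zero relatively prime
integers. Since $1\le\alpha<p$, both $a$ and $c$ are odd, and the numbers
$A=a^p$, $B=2^\alpha b^p$, $C=c^p$ are pairwise coprime. Changing all
signs if necessary, we arrange that $A\equiv-1$ mod~$4$. Call the
solution \emph{trivial} if $|a|=|c|=1$; in that case $\alpha=1$ and
$a=c=-b$.

The Frey curve
\[ E:\quad y^2=x(x-A)(x+B) \]
has $\Delta=16(ABC)^2$ and $c_4=16(A^2+AB+B^2)$. No odd prime divides
both. Hence at each odd prime $\ell$ the equation is minimal, $E$ is
semistable, and
\begin{equation}\label{disc}
\ord_\ell\Delta=2p\,\ord_\ell(abc).
\end{equation}
Let $t$ be the exponent of $2$ in the conductor of $E$. Its value is
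known \cite{DK}; we check the part that we need.

\begin{lemma}\label{cond}
If $\ord_2B=1$, then $t=5$. Otherwise $t\le3$.
\end{lemma}

\begin{proof}
Put $e=\ord_2B$, so that $\ord_2\Delta=4+2e$. We use Tate's algorithm
\cite[IV.9]{Si}. If $e=1$, then $8\nmid b_8=-(AB)^2$, so the type is III
and $t=6-1$. If $e\ge2$, replace $y$ by $y+x$ to get
\[ y^2+2xy=x^3+(B-A-1)x^2-ABx,\qquad 4\mid B-A-1. \]
For $e=2$ the auxiliary cubic is $X(X+1)^2$, the type is $\mathrm I_n^*$
with $n\ge1$, and $t=8-4-n$. For $e=3$ the cubic is $X^3$ and
$16\nmid AB$, so the type is $\mathrm{III}^*$ and $t=10-7$. For $e\ge4$,
replacing $(x,y)$ by $(4x,8y)$ gives an integral equation with $c_4$ odd,
so that $t\le1$.
\end{proof}

\begin{lemma}\label{prime}
If the solution is non-trivial, then $abc$ has a prime factor
$r\nmid2p$.
\end{lemma}

\begin{proof}
The odd number $ac$ is not $\pm1$, so it has an odd prime factor. So
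does~$b$, because $(a^p+c^p)/(a+c)$ is an odd integer greater than~$1$
which divides $2^\alpha b^p$. These two primes are distinct, so one of
them is not~$p$.
\end{proof}

For a newform $f=\sum a_nq^n$ of weight two on $\Gamma_0(N)$, with
$a_1=1$, let $J_f$ be the associated quotient of $J_0(N)$. The following
fact is proved in \S4, which is independent of \S\S2--3.

\begin{proposition}\label{rank}
There is a newform $f$ of weight two and level $N\in\{p,2p,4p\}$ for
which $J_f(\Q)$ is finite.
\end{proposition}

\begin{proposition}\label{lines}
If the solution is non-trivial, then no set consisting of one or two
subgroups of order $p$ of $E$ is stable under $\GalQ$.
\end{proposition}

\begin{proof}
Take $r$ as in Lemma~\ref{prime} and $f$ as in Proposition~\ref{rank}.
Embed $\Qbar$ in $\Qbar_r$, and let $\ord$ be the valuation with
$\ord r=1$. Let $X=X_0(4p)$, and let $\pi\colon X\to J_f$ be the natural
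map through $X_0(N)$ with $\pi(\infty)=0$. Some invariant differential on
$J_f$ over $\Qbar_r$ pulls back to $f\,dq/q$. Integrating it gives a
homomorphism $\log\colon J_f(\Qbar_r)\to\Qbar_r$, which vanishes on the
finite group $J_f(\Q)$. Put $L=\log\circ\,\pi$. The Atkin--Lehner
involution $w_p$ acts on $J_f$ by a sign $\epsilon$, so
$\pi(w_px)=\epsilon\pi(x)+\pi(w_p\infty)$. As $w_p\infty$ is rational,
\begin{equation}\label{sign}
L(w_px)=\epsilon L(x).
\end{equation}

For $q\in\Qbar_r^*$ with $\ord q>0$, let $[q]$ be the point
$(\Gm/q^{\Z},\mu_{4p})$ of~$X$. Then
\[ L([q])=\sum_{n\ge1}\frac{a_n}{n}\,q^n. \]
Indeed, $X$ and $J_f$ have good reduction at $r$, and the Tate curve
identifies the completion of $X$ along $\infty$ with
$\operatorname{Spf}\Z_r[[q]]$ \cite[VII]{DR}. Thus $\pi([q])$ lies in the
formal group of $J_f$, with coordinates given by series in $q\Z_r[[q]]$.
It follows that $L([q])$ is given for $\ord q>0$ by a convergent power
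series with no constant term, whose differential is $f\,dq/q$. The $a_n$
are algebraic integers, and $\ord n<n-1$ for $n\ge2$ because $r$ is odd.
Therefore
\begin{equation}\label{lead}
\ord\bigl(L([q])-q\bigr)>\ord q\qquad\text{whenever }\ord q\ge1.
\end{equation}

Let $m=\ord(abc)\ge1$. By \eqref{disc} we have $\ord j(E)=-2pm$, so $E$
is isomorphic over $\Qbar_r$ to $\Gm/s^{2\Z}$ with $\ord s=pm$. The
points $P$ and $Q$ of $E$ corresponding to $s$ and $-1$ have order~$2$,
and so are rational. Let $E'=E/\langle P\rangle$, and let $D$ be the
image in $E'$ of $[2]^{-1}\langle Q\rangle$. The pair $(E',D)$ is defined
over $\Q$, and over $\Qbar_r$ it becomes $(\Gm/s^{\Z},\mu_4)$. Each
subgroup $H$ of order $p$ in $E[p]\cong E'[p]$ thus gives a point
$x_H=(E',D+H)$ of $X(\Qbar)$, and the map $H\mapsto x_H$ commutes with
$\GalQ$.

If $H=\mu_p$, then $x_H=[s]$. Any other $H$ is generated by a $p$th root
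$\tau$ of~$s$. In that case $E'/H=\Gm/\tau^{\Z}$, so that
$w_px_H=[\tau]$, and $\ord\tau=m$. By \eqref{sign} and \eqref{lead},
$L(x_H)$ equals $s$ in the first case and $\epsilon\tau$ in the second,
up to a term of larger valuation.

Now suppose that $S$ is a stable set of one or two subgroups. The point
$\sum_{H\in S}\pi(x_H)$ is rational, so $\sum_{H\in S}L(x_H)=0$. But this
sum has valuation $pm$ if $S=\{\mu_p\}$, and valuation $m$ if $S$ has
exactly one member other than~$\mu_p$. In the remaining case the two
members are generated by $\tau$ and $\zeta\tau$, where $\zeta$ is a
primitive $p$th root of unity. Since $1+\zeta$ is a unit, the valuation
is again~$m$. In every case the sum is non-zero, a contradiction.
\end{proof}

\begin{corollary}
If the solution is non-trivial, then $E[p]$ is irreducible.
\end{corollary}

\begin{remark}
Lemma~\ref{prime} and Proposition~\ref{lines} hold, with the same proofs,
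for $\alpha=0$ and $b$ even. They therefore also give the irreducibility
needed for Fermat's Last Theorem, for every $p\ge5$.
\end{remark}

\section{Proofs of Theorems \ref{A} and \ref{B}}

We use the following two results. The first is Diamond's extension
\cite{Di} of the work of Wiles and Taylor \cite{Wi,TW}. The second is a
case of Ribet's level-lowering theorem \cite[Th.~1.1]{Ri1}.

\smallskip\noindent\textbf{Modularity.}
\emph{An elliptic curve over $\Q$ which is semistable at $3$ and $5$ is
modular.}

\smallskip\noindent\textbf{Level lowering.}
\emph{Let $E$ be a modular elliptic curve over $\Q$ of conductor $2^tn$,
with $n$ odd and square-free. Suppose that $E[p]$ is irreducible, and that
$p$ divides the valuation of the minimal discriminant at each prime
dividing~$n$. Then $E[p]$ arises from a cuspidal eigenform of weight two
on $\Gamma_0(2^t)$.}

\begin{proof}[Proof of Theorem \ref{A}]
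A trivial solution has $\alpha=1$ and $abc$ odd. For a non-trivial one,
\eqref{disc} and the Corollary show that both results apply to the Frey
curve. There is thus a non-zero cusp form of weight two on
$\Gamma_0(2^t)$. Since $X_0(8)$ has genus~$0$, we have $t>3$. By
Lemma~\ref{cond}, $t=5$ and $\ord_2(2^\alpha b^p)=1$. Hence $\alpha=1$
and $b$ is odd. The last assertion follows on dividing a solution by
$\gcd(a,b,c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $x$, $y$, $z$ are not all equal, then removing the common factor from
$(x,-y,z)$ gives a non-trivial solution of $(\star)$ with $\alpha=1$. As
we have just seen, $E[p]$ is irreducible and arises from an eigenform on
$\Gamma_0(32)$. The curve $X_0(32)$ has genus~$1$, and its newform is that
of $E_0\colon y^2=x^3-x$. Thus $E[p]\cong E_0[p]$.

The curve $E_0$ has complex multiplication by $\Z[i]$. Since $p\equiv1$
mod~$4$, we have $p\Z[i]=\mathfrak p\bar{\mathfrak p}$ with $\mathfrak p$
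of norm~$p$. The subgroups $E_0[\mathfrak p]$ and
$E_0[\bar{\mathfrak p}]$ have order $p$ and are permuted by $\GalQ$. This
contradicts Proposition~\ref{lines}.
\end{proof}

\section{A descent at $3$}

It remains to prove Proposition~\ref{rank}. We recall some standard facts
about a newform $f$ of weight two on $\Gamma_0(N)$, where $3\nmid N$; see
\cite[Ch.~1 and Th.~3.1]{DDT}. The variety $J_f$ has good reduction
outside~$N$. It is isogenous over $\Q$ to a variety $V$ on which the ring
of integers $\OO$ of the coefficient field of $f$ acts over~$\Q$. For any
such $V$ and any prime $\lambda\mid3$ of $\OO$, the Tate module
$T_\lambda V$ is free of rank two over $\OO_\lambda$, with cyclotomic
determinant. If the prime $\ell$ divides $N$ exactly once, then
$a_\ell=\pm1$ and $w_\ell$ acts on $J_f$ as $-a_\ell$. Moreover,
$T_\lambda V$ then has a free quotient of rank one on which a
decomposition group at $\ell$ acts by the unramified character taking
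Frobenius to~$a_\ell$.

Put
\[
(M,v)=\begin{cases}(4p,\,p)&\text{if }p\equiv-1\bmod3,\\
(2p,\,2)&\text{if }p\equiv1\bmod3.\end{cases}
\]

\begin{lemma}\label{tors}
The group $J_0(M)(\Q)$ has a point of order $3$ which is fixed by~$w_v$.
\end{lemma}

\begin{proof}
Consider the function $h(z)=\eta(z)^8/\eta(4z)^8$ on $X_0(4)$ and the form
$g(z)=\eta(z)^8\eta(2z)^8$ of weight $8$ on $\Gamma_0(2)$; the latter is
fixed by~$w_2$. In the two cases, respectively, let
\[ u=h(z)h(pz),\qquad u=g(z)/g(pz). \]
Then $u$ is a function on $X_0(M)$ whose zeros and poles are cusps. Its
expansion is a power of $q$ times a series $1-8q+\cdots$ in $\Z[[q]]$; in
particular, $u$ is defined over~$\Q$. Up to constants, $h(pz)$ and $g(pz)$
are the transforms of $h$ and $g$ by $w_p$, which commutes with~$w_2$.
Hence $u$ is fixed by~$w_v$.

Above each cusp of $X_0(M/p)$ lie two cusps of $X_0(M)$. They have
ramification indices $1$ and $p$ and are exchanged by~$w_p$. So the orders
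of $u$ are multiples of $p+1$ in the first case and of $p-1$ in the
second. Thus $\frac13\operatorname{div}u$ is a divisor. Its class is
rational, fixed by $w_v$ and killed by~$3$.

Suppose that this class is zero. Then $u=u_1^3$ for a function $u_1$ over
$\Q$ whose expansion is a power of $q$ times $1-\frac83q+\cdots$. For large
$n$ the product $u_1\eta^{24n}$ is a cusp form, so the coefficients of
$u_1$ have bounded denominators \cite[Th.~3.52]{Sh}. Let $3^d$ be the least
power of $3$ for which $3^du_1$ has $3$-integral coefficients; then
$d\ge1$. The series $3^du_1$ is non-zero mod~$3$, but its cube $3^{3d}u$ is
zero mod~$3$. This is impossible.
\end{proof}

\begin{lemma}\label{form}
There is a newform $f$ of level $N$, with $p\mid N\mid M$, such that
either $v\nmid N$ or $a_v=-1$, and such that for suitable $V$ and
$\lambda$ there is an exact sequence of $k[\GalQ]$-modules
\begin{equation}\label{seq}
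0\to k\to V[\lambda]\to\mu_3\otimes k\to0,\qquad k=\OO/\lambda.
\end{equation}
\end{lemma}

\begin{proof}
The degeneracy maps give an isogeny from $J_0(M)$ to a product of
varieties $J_f$ of levels $N\mid M$. Each $N$ is divisible by $p$, since
$X_0(4)$ has genus~$0$. When $v\mid N$, the maps to $J_f$ commute
with~$w_v$. So the abelian subvariety $(1+w_v)J_0(M)$ maps to zero in every
factor with $v\mid N$ and $a_v=1$, and is an isogeny factor of the product
of the others. By Lemma~\ref{tors} it has a rational point of order~$3$.

The composition factors of the $3$-torsion of an abelian variety are
isogeny invariants. Hence, for one of those other $f$ and some
$\lambda\mid3$, the module $V[\lambda]$ has a trivial composition factor.
The determinant shows that its composition factors over $k$ are $k$ and
$\mu_3\otimes k$. If $k$ is a submodule, we are done. If not, then
$\mu_3\otimes k$ is a submodule, and we replace $V$ by its quotient by
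this subgroup.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rank}]
Take $f$, $V$ and $\lambda$ as in Lemma~\ref{form}, and put
$W=V(\Q)/\lambda V(\Q)$. The $\OO$-module $V(\Q)$ is finitely generated and
has non-zero $\lambda$-torsion, so
\[ \dim_kW\ge1+\operatorname{rank}_{\OO}V(\Q). \]
It suffices to show that $\dim_kW\le1$.

Extend $V$ to an abelian scheme over $R=\Z[1/N]$. A finite flat
commutative group scheme over $\Z_3$ which is killed by $3$ is determined
by its generic fibre \cite[Th.~3.3.3]{Ra}. Taking closures, we see that
\eqref{seq} is an exact sequence of group schemes over~$R$. As $R$ is
principal and $\mu_3(R)=1$, flat cohomology gives an exact sequence
\[ 0\to H^1(R,k)\to H^1(R,V[\lambda])\to R^*\otimes k. \]
The Kummer map embeds $W$ in the middle term. Let $W'$ be the intersection
of $W$ with $H^1(R,k)$, and let $W''$ be the image of $W$ in
$R^*\otimes k$.

The elements of $W'$ are homomorphisms $\GalQ\to k$ unramified
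outside~$N$. For a prime $\ell\mid N$, let $d'_\ell$ be the dimension of
the space of their restrictions to an inertia group~$I_\ell$. The maximal
pro-$3$ quotient of $I_\ell$ is procyclic, and Frobenius acts on it as
multiplication by~$\ell$. So $d'_\ell\le1$, and $d'_\ell=0$ unless
$\ell\equiv1$ mod~$3$. Let $d''_\ell\le1$ be the dimension of the image of
$\ord_\ell\colon W''\to k$. Since $\Q$ has no unramified extension, and
since the primes dividing $N$ form a basis of $R^*\otimes k$, we have
\[ \dim_kW\le\sum_{\ell\mid N}(d'_\ell+d''_\ell). \]
We claim that each term is at most $1$, and that the term with $\ell=v$, if
present, is~$0$. This will finish the proof, because $N$ has at most one
prime factor other than~$v$.

If $\ell^2\mid N$, then $\ell=2\ne v$ and $d'_\ell=0$, as required.
Suppose then that $\ell$ divides $N$ exactly once. Let $U$ be the
unramified quotient of $T_\lambda V$ recalled above, and let
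$\theta\colon V[\lambda]\to U/\lambda U$ be the induced surjection. The
restriction to $I_\ell$ of a class in $H^1(\Q_\ell,U)$ is a homomorphism
$\phi\colon I_\ell\to U$ satisfying $\ell\phi=a_\ell\phi$. It is zero,
since $U$ is torsion-free. Kummer classes lift to $H^1(\Q,T_\lambda V)$, so
$\theta$ carries every element of $W$ to a class which vanishes
on~$I_\ell$. There are now two possibilities for the submodule $k$ in
\eqref{seq}.
\begin{enumerate}
\item[(i)] The map $\theta$ is injective on $k$. Then $d'_\ell=0$. Also
$U/\lambda U\cong k$, so $a_\ell=1$.
\item[(ii)] The kernel of $\theta$ is $k$. Then $\theta$ is the projection
onto $\mu_3\otimes k$. The classes in $W''$ are therefore unramified
at~$\ell$, which means that $d''_\ell=0$. Also $a_\ell\equiv\ell$ mod~$3$.
\end{enumerate}
In both cases $d'_\ell+d''_\ell\le1$. If $\ell=v$, then $a_\ell=-1$, so we
are in case~(ii) and $\ell\equiv-1$ mod~$3$. Hence $d'_\ell=d''_\ell=0$,
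and the claim is proved.
\end{proof}

\end{document}
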